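\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\CM}{\overline{C}_{\mathrm{CM}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the Cohen--Macaulay Cone and the Nef Cone of a Local Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a local domain which has a maximal Cohen--Macaulay module and whose numerical Grothendieck group has finite rank. We prove that every nonzero class in the closed Cohen--Macaulay cone of $R$ lies in the interior of the nef cone. The two cones therefore agree only when this group has rank one, so the local analogue of Kleiman's duality fails in every nontrivial case. The proof uses a uniform version of the New Intersection Theorem, valid in all characteristics. In prime characteristic we also bound the Dutta multiplicity of a short complex from below by a fixed multiple of the total length of its homology. We give explicit bounds for the three-dimensional quadric cone.
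\end{abstract}

\maketitle

\section{Introduction}

Dutta, Hochster and McLaughlin \cite{DHM} discovered that, over a singular ring, a module of finite length and finite projective dimension can have negative intersection multiplicity with a torsion module. Roberts and Srinivas \cite{RS} explained this through $K$-theory and produced many further examples. Their method shows which multiplicities occur once Koszul complexes may be added freely. It does not say how large a multiplicity can be in proportion to the length of the module. This is a question about cones, which we now recall.

Let $(R,\m)$ be a local domain of dimension $d$. For a bounded complex $G$ of finite free modules with finite length homology, set
\[
\chi_G(Y):=\sum_i(-1)^i\ell\bigl(H_i(G\otimes_RY)\bigr).
\]
The numerical Grothendieck group $\overline{G_0}(R)$ is the quotient of $G_0(R)$ by the classes on which every $\chi_G$ vanishes. Put $V:=\overline{G_0}(R)\otimes\mathbb R$. Kurano \cite{Kurano} proved that $V$ is finite-dimensional under mild hypotheses, for instance when $R$ is essentially of finite type over a field, or is complete and contains $\mathbb Q$.

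A complex $F\colon 0\to F_d\to\cdots\to F_0\to0$ of finite free modules is called \emph{short} if its homology is nonzero and has finite length. If $R$ is Cohen--Macaulay, short complexes resolve exactly the nonzero modules of finite length and finite projective dimension. The nef cone is
\[
\Nef(R):=\{\alpha\in V\mid \chi_F(\alpha)\ge0\text{ for every short complex }F\}.
\]
Chan and Kurano \cite{CK} introduced the Cohen--Macaulay cone, spanned by the classes of maximal Cohen--Macaulay modules, and compared it with the classes that are positive on short complexes; see also \cite{DK,KO}. We denote its closure by $\CM(R)$. If $X$ is maximal Cohen--Macaulay and $F$ is short, then $F\otimes_RX$ has homology only in degree zero, so
\begin{equation}\label{acyclic}
\chi_F(X)=\ell\bigl(H_0(F)\otimes_RX\bigr).
\end{equation}
Hence $\CM(R)\subseteq\Nef(R)$.

On a projective variety, Kleiman's theorem \cite{Kleiman} says that the nef cone is the closure of the ample cone. The corresponding local question is whether $\CM(R)=\Nef(R)$. Equality would mean that positivity on maximal Cohen--Macaulay modules is, up to multiples and limits, the only numerical restriction on short complexes. We do not know of a place where equality is formally conjectured, nor of any domain with $\dim V\ge2$ for which the question has been decided. The following theorem answers it.

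\begin{theorem}\label{main}
Let $R$ be a local domain which has a maximal Cohen--Macaulay module, and suppose that $\dim V<\infty$.
\begin{enumerate}
\item There is a constant $\delta>0$ such that
\[
\chi_F(X)\ge\delta\cdot\rank X\cdot\ell\bigl(H_0(F)\bigr)
\]
for all maximal Cohen--Macaulay modules $X$ and all short complexes $F$.
\item Every nonzero element of $\CM(R)$ is an interior point of $\Nef(R)$.
\item We have $\CM(R)=\Nef(R)$ if and only if $\dim V=1$.
\end{enumerate}
\end{theorem}

The first hypothesis says only that the Cohen--Macaulay cone is nonzero. It is not automatic, even for complete domains, in view of the counterexample announced in \cite{OpenAI}.

The proof is by compactness. We divide each functional $\chi_F$ by $\ell(H_0(F))$ and consider limits. On maximal Cohen--Macaulay modules, such a limit agrees with a Sylvester rank function in the sense of \cite[Ch.~7]{Schofield}, and we show that a Sylvester rank function always dominates a positive multiple of the ordinary rank. The normalized functionals stay bounded because of our second result.

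\begin{theorem}\label{uniform}
Let $R$ be a local ring of dimension $d$ whose completion is equidimensional, and let $Y$ be a finitely generated $R$-module. There is a constant $C_Y$ such that
\[
\ell\bigl(H_i(F\otimes_RY)\bigr)\le C_Y\cdot\ell\bigl(H_0(F)\bigr)
\]
for all $i$ and all short complexes $F$.
\end{theorem}

In particular $H_0(F)\ne0$, which is the New Intersection Theorem \cite{Roberts87} for these rings. We do not obtain an independent proof of that theorem, since our argument uses big Cohen--Macaulay modules. The closest earlier result is due to Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY}, who bounded the Koszul homology of systems of parameters in this way in the paper where they proved the St\"uckrad--Vogel conjecture.

In Section~\ref{dutta} we apply the same method to the Dutta multiplicity, without assuming that a maximal Cohen--Macaulay module exists. Section~\ref{examples} contains explicit bounds for the quadric cone of \cite{DHM}, and examples showing that $\delta$ depends on the ring and that the domain hypothesis is needed. We do not determine the nef cone exactly, even for the quadric cone.

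\subsection*{Notation}
All local rings are Noetherian. Modules are finitely generated, with the exception of big Cohen--Macaulay modules and local cohomology modules. Maximal Cohen--Macaulay modules are nonzero. We write $\ell$ for length and $\nu$ for the minimal number of generators. Complexes are indexed homologically.

If $\mathbf x$ is a system of parameters of a local domain $R$, its Koszul complex $K(\mathbf x)$ is short, and $\chi_{K(\mathbf x)}(Y)=e(\mathbf x;R)\rank Y$. Thus rank defines a linear functional on $V$.

\section{The Compactness Argument}

We first deduce Theorem~\ref{main} from Theorem~\ref{uniform}. The latter is proved independently in Section~\ref{nit}.

\begin{proof}[Proof of Theorem~\ref{main}]
Set
\[
\Delta:=\{\alpha\in\CM(R)\mid\rank\alpha=1\}.
\]
We begin by checking that $\Delta$ is a compact base of $\CM(R)$. This is known from the work of Dao and Kurano \cite{DK}, and we include a short argument.

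Let $G$ be a bounded complex of finite free modules with finite length homology. The module of homotopy classes of endomorphisms of $G$ has finite length. Hence there is a system of parameters $\mathbf x$ whose elements act null-homotopically on $G$, and then $G$ is a direct summand of $G\otimes_RK(\mathbf x)$. If $X$ is maximal Cohen--Macaulay, then $G\otimes_RK(\mathbf x)\otimes_RX$ is quasi-isomorphic to $G\otimes_RX/\mathbf xX$. Therefore
\[
|\chi_G(X)|\le\Bigl(\sum_i\rank G_i\Bigr)\ell(X/\mathbf xX)
=\Bigl(\sum_i\rank G_i\Bigr)e(\mathbf x;R)\rank X.
\]
The integer-valued functionals $\chi_G$ separate the points of $\overline{G_0}(R)$, so finitely many of them span the dual space $V^*$. Fix a norm on $V$. We obtain a constant $C$ with
\[
\|\alpha\|\le C\rank\alpha
\]
whenever $\alpha$ is the class of a maximal Cohen--Macaulay module. By the triangle inequality and continuity, the same holds for every $\alpha\in\CM(R)$. So $\Delta$ is compact, and each nonzero element of $\CM(R)$ is a positive multiple of an element of $\Delta$.

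A maximal Cohen--Macaulay $R$-module is faithful, since $R$ is a domain. Its completion is then a faithful maximal Cohen--Macaulay $\widehat R$-module, so $\widehat R$ is equidimensional and Theorem~\ref{uniform} applies. In particular $H_0(F)\neq0$ for every short complex $F$, and we may define
\[
\lambda_F:=\frac{\chi_F}{\ell(H_0(F))}\in V^*.
\]
By Theorem~\ref{uniform} we have $|\lambda_F(Y)|\le(d+1)C_Y$ for every module $Y$. As $V$ is spanned by the classes of finitely many modules, the $\lambda_F$ form a bounded subset of $V^*$. Let $\Sigma$ be its closure, which is compact.

We claim that
\begin{equation}\label{positive}
\lambda(\alpha)>0\qquad\text{for all }\lambda\in\Sigma\text{ and }\alpha\in\Delta.
\end{equation}
Fix $\lambda\in\Sigma$. Choose short complexes $F^{(n)}$ with $\lambda_{F^{(n)}}\to\lambda$, and put $N_n:=H_0(F^{(n)})$. Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$, and define
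\[
\rho(Y):=\lim_{\mathcal U}\frac{\ell(N_n\otimes_RY)}{\ell(N_n)}.
\]
The limit exists because the ratios lie in $[0,\nu(Y)]$. We have $\rho(R)=1$, and $\rho$ is additive on direct sums. Since tensor products are right exact, every exact sequence $Y'\to Y\to Y''\to0$ gives
\begin{equation}\label{subadditive}
\rho(Y)\le\rho(Y')+\rho(Y'').
\end{equation}

The set of primes $\p$ with $\rho(R/\p)>0$ contains the zero ideal. Let $\p$ be a maximal member of this set, and put $c:=\rho(R/\p)$. A torsion $R/\p$-module $T$ has a finite filtration with quotients of the form $R/\p'$, where $\p'\supsetneq\p$. Hence $\rho(T)=0$ by \eqref{subadditive}.

Now let $Y$ be any module, and let $r$ be the rank of $Y/\p Y$ over $R/\p$. Then $r=\nu(Y_\p)\ge\rank Y$. Clearing denominators in an isomorphism $Y\otimes_Rk(\p)\cong k(\p)^r$, we obtain an exact sequence
\[
Y\longrightarrow(R/\p)^r\longrightarrow T\longrightarrow0
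\]
in which $T$ is a torsion $R/\p$-module. By \eqref{subadditive} we have $rc\le\rho(Y)$, and so
\begin{equation}\label{dominate}
\rho(Y)\ge c\cdot\rank Y\qquad\text{for every module }Y.
\end{equation}
The constant $c>0$ does not depend on $Y$.

If $X$ is maximal Cohen--Macaulay, then $\lambda(X)=\rho(X)$ by \eqref{acyclic}. Thus the linear functional $\lambda-c\cdot\rank$ is nonnegative on all such modules, and hence on $\CM(R)$. This proves \eqref{positive}.

The function $(\lambda,\alpha)\mapsto\lambda(\alpha)$ is continuous and positive on the compact set $\Sigma\times\Delta$, so it has a minimum $\delta>0$. Taking $\lambda=\lambda_F$ and $\alpha=[X]/\rank X$ gives (1).

Let $b$ be an upper bound for the norms of the elements of $\Sigma$. If $\alpha\in\Delta$ and $\|\alpha'-\alpha\|<\delta/b$, then $\lambda_F(\alpha')>0$ for every short complex $F$. Thus $\alpha'\in\Nef(R)$, which proves (2).

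If $\dim V=1$, both cones are the half-line on which rank is nonnegative. Suppose that $\dim V\ge2$. Then $V\setminus\{0\}$ is connected, and $\CM(R)\setminus\{0\}$ is a nonempty proper closed subset of it. This subset is therefore not open, so $\CM(R)$ has a nonzero boundary point. By (2), that point is interior to $\Nef(R)$. Hence the two cones differ, which proves (3).
\end{proof}

\begin{remark}\label{anysequence}
The proof of \eqref{dominate} does not use the complexes $F^{(n)}$. It applies to any sequence $N_n$ of nonzero modules of finite length over a local domain. For such a sequence there is thus a constant $c>0$ with
\[
\limsup_{n\to\infty}\frac{\ell(N_n\otimes_RY)}{\ell(N_n)}\ge c\cdot\rank Y
\qquad\text{for every module }Y.
\]
\end{remark}

In terms of complexes, part (3) has the following consequence.

\begin{corollary}
In the situation of Theorem~\ref{main}, suppose that $\dim V\ge2$. Then there is a bounded complex $G$ of finite free modules with finite length homology such that $\chi_G(X)>0$ for every maximal Cohen--Macaulay module $X$, but no positive multiple of $\chi_G$ equals $\chi_F$ for a short complex $F$.
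\end{corollary}

\begin{proof}
Choose $\alpha\in\Nef(R)\setminus\CM(R)$. Some linear functional is nonnegative on $\CM(R)$ and negative at $\alpha$. After adding a small positive multiple of rank, it is positive on $\Delta$ and still negative at $\alpha$. Both conditions are open, because $\Delta$ is compact.

The functionals $\chi_G$ form a subgroup of $V^*$, as one sees by taking direct sums and shifts, and this subgroup spans $V^*$. Their positive rational multiples are therefore dense in $V^*$. So some $\chi_G$ is positive on $\Delta$ and negative at $\alpha$. On the other hand, $\chi_F(\alpha)\ge0$ for every short complex $F$.
\end{proof}

\subsection{A uniform New Intersection Theorem}\label{nit}

We use the existence of big Cohen--Macaulay modules, due to Hochster \cite{Hochster75} in equal characteristic and to Andr\'e \cite{Andre} in mixed characteristic. We need it in the following form: a complete local domain $(S,\m)$ of dimension $d$ has a module $B$, not necessarily finitely generated, such that
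\begin{equation}\label{big}
H^j_\m(B)=0\quad\text{for }j<d,\qquad H^d_\m(B)\ne0.
\end{equation}
The map $\theta$ in the proof below comes from Hochster's theory of solid modules \cite{Hochster94}.

\begin{proof}[Proof of Theorem~\ref{uniform}]
Completion preserves short complexes and all the lengths involved, so we may assume that $R$ is complete. For a short complex $F$, write
\[
h_i(Y):=\ell\bigl(H_i(F\otimes_RY)\bigr).
\]
We say that $h_i(Y)$ is \emph{controlled} if it is at most $C\cdot\ell(H_0(F))$ for a constant $C$ independent of $F$. Since $h_i=0$ for $i>d$, it suffices to show that $h_i(Y)$ is controlled for each $i$ and $Y$. We use induction on $i$. For $i=0$ we have $h_0(Y)\le\nu(Y)\,\ell(H_0(F))$.

Let $i\ge1$, and assume that $h_{i-1}(Y)$ is controlled for every $Y$. The function $h_i$ is subadditive on short exact sequences, so it is enough to treat $Y=R/\p$ with $\p$ prime. By Noetherian induction, we may assume that $h_i(T)$ is controlled for every torsion $R/\p$-module $T$.

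Choose a minimal prime $\q\subseteq\p$, and put $S:=R/\q$. This is a complete local domain of dimension $d$. Let $B$ be an $S$-module satisfying \eqref{big}. For every short complex $F$, the homology of $F\otimes_RB$ is killed by a power of $\m$. Hence
\[
F\otimes_RB\simeq\mathbf R\Gamma_\m(F\otimes_RB)\simeq F\otimes_R\mathbf R\Gamma_\m(B),
\]
and it follows that
\begin{equation}\label{bigacyclic}
H_i(F\otimes_RB)\cong H_{i+d}\bigl(F\otimes_RH^d_\m(B)\bigr)=0.
\end{equation}

Next we construct a nonzero map $\theta\colon B\to R/\p$. The Matlis dual of $H^d_\m(B)\cong B\otimes_SH^d_\m(S)$ is $\Hom_S(B,\omega_S)$, where $\omega_S$ is the canonical module of $S$. Thus there is a nonzero map $B\to\omega_S$. Its image $J$ is a nonzero finitely generated torsion-free $S$-module. In particular $J_\p\ne0$, so $J/\p J$ has positive rank over $R/\p$ by Nakayama's lemma. There is therefore a nonzero map $J\to R/\p$, and we let $\theta$ be its composite with the surjection $B\to J$.

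Choose $u\in B$ with $s:=\theta(u)\ne0$. Note that $s$ does not depend on $F$. The composite
\[
S\longrightarrow R/\p\xrightarrow{\ s\ }R/\p
\]
factors through the map $S\to B$ sending $1$ to $u$. Put $H:=H_i(F\otimes_RR/\p)$, and let $L\subseteq H$ be the image of $H_i(F\otimes_RS)$. By \eqref{bigacyclic}, we have $sL=0$.

The exact sequence $0\to\p/\q\to S\to R/\p\to0$ gives
\[
\ell(H/L)\le h_{i-1}(\p/\q).
\]
Let $T:=(R/\p)/s(R/\p)$. Since $H$ has finite length, the exact sequence $0\to R/\p\xrightarrow{s}R/\p\to T\to0$ gives
\[
\ell(L)\le\ell(0:_Hs)=\ell(H/sH)\le h_i(T).
\]
Consequently
\[
h_i(R/\p)\le h_{i-1}(\p/\q)+h_i(T).
\]
Both terms on the right are controlled, which completes the induction.
\end{proof}

\subsection{Dutta multiplicity}\label{dutta}

Let $R$ be a complete local domain of dimension $d$ and characteristic $p>0$, with perfect residue field. For a module $Y$, write ${}^eY$ for its restriction along the $e$-th power of the Frobenius map. The Dutta multiplicity \cite{Dutta} of a bounded complex $G$ of finite free modules with finite length homology is
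\[
\chi_\infty(G):=\lim_{e\to\infty}p^{-ed}\chi_G({}^eR).
\]
Roberts proved that, for a short complex $F$, the higher homology does not contribute to this limit and the limit is positive \cite[\S7.3]{Roberts98}. That is,
\begin{equation}\label{roberts}
\chi_\infty(F)=\lim_{e\to\infty}p^{-ed}\,\ell\bigl(H_0(F)\otimes_R{}^eR\bigr)>0.
\end{equation}
If $\dim V<\infty$, the classes $p^{-ed}[{}^eR]$ converge to the fundamental class $\mu_R\in V$ studied in \cite{KO}, and $\chi_G(\mu_R)=\chi_\infty(G)$. We show that Roberts's positivity is uniform.

\begin{proposition}\label{duttabound}
There is a constant $\delta>0$ such that
\[
\chi_\infty(F)\ge\delta\sum_i\ell\bigl(H_i(F)\bigr)
\]
for every short complex $F$. If $\dim V<\infty$, then $\mu_R$ is an interior point of $\Nef(R)$.
\end{proposition}

\begin{proof}
We may assume that $d\ge1$. We start with the standard convergence estimate from Hilbert--Kunz theory \cite{Monsky}. The module ${}^1R$ has rank $p^d$, so there is an exact sequence
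\[
{}^1R\longrightarrow R^{\oplus p^d}\longrightarrow T\longrightarrow0
\]
with $\dim T\le d-1$. There is a constant $C$ such that
\[
\nu({}^eT)=\ell\bigl(T/\m^{[p^e]}T\bigr)\le Cp^{e(d-1)}\qquad\text{for all }e.
\]
For a module $N$ of finite length, put $a_e(N):=p^{-ed}\ell(N\otimes_R{}^eR)$. Restricting the sequence along the $e$-th Frobenius and tensoring with $N$ gives
\[
a_e(N)\le a_{e+1}(N)+Cp^{-e}\ell(N).
\]
Summing these inequalities and using \eqref{roberts}, we obtain
\begin{equation}\label{convergence}
a_e\bigl(H_0(F)\bigr)\le\chi_\infty(F)+2Cp^{-e}\ell\bigl(H_0(F)\bigr)
\end{equation}
for every $e$ and every short complex $F$.

Suppose that there are short complexes $F^{(n)}$ with $\chi_\infty(F^{(n)})/\ell(N_n)\to0$, where $N_n:=H_0(F^{(n)})$. Let $c>0$ be the constant of Remark~\ref{anysequence}. Since ${}^eR$ has rank $p^{ed}$, that remark and \eqref{convergence} give
\[
c\le\limsup_{n\to\infty}\frac{a_e(N_n)}{\ell(N_n)}\le2Cp^{-e}
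\]
for every $e$, which is impossible. Hence $\chi_\infty(F)/\ell(H_0(F))$ is bounded below by a positive constant. The first assertion now follows from Theorem~\ref{uniform} with $Y=R$.

If $\dim V<\infty$, the functionals $\lambda_F=\chi_F/\ell(H_0(F))$ form a bounded set by Theorem~\ref{uniform}. Their values at $\mu_R$ have a positive lower bound, so they are all positive on one neighbourhood of $\mu_R$.
\end{proof}

For $F=K(\mathbf x)$ we have $\chi_\infty(F)=e(\mathbf x;R)$. Proposition~\ref{duttabound} then bounds $\ell(R/\mathbf xR)/e(\mathbf x;R)$ from above, which recovers the St\"uckrad--Vogel bound of \cite{KMQSY} for these rings.

\section{Examples of Nef Cones}\label{examples}

The constant in Theorem~\ref{main} comes from a compactness argument and is not explicit. For the quadric cone one can find an admissible constant directly.

\begin{proposition}\label{quadric}
Let $R=\mathbb C[[x,y,z,w]]/(xw-yz)$, let $P=(x,z)$, and put $\eta:=[R/P]$. Then $[R]$ and $\eta$ form a basis of $V$, and
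\[
\CM(R)=\{r[R]+s\eta\mid |s|\le r\},
\]
whereas
\[
\{r[R]+s\eta\mid|s|\le2r\}\subseteq\Nef(R)\subseteq\{r[R]+s\eta\mid|s|\le15r\}.
\]
\end{proposition}

\begin{proof}
Let
\[
\varphi=\begin{pmatrix}x&y\\z&w\end{pmatrix},\qquad
M=\coker\varphi,\qquad M'=\coker\varphi^{\mathsf T}.
\]
Sending the two generators of $M$ to $z$ and $-x$ identifies $M$ with $P$, and $M'$ is the first syzygy of $M$. Hence $[M]=[R]-\eta$ and $[M']=[R]+\eta$. By Kn\"orrer periodicity \cite{Knorrer}, the indecomposable maximal Cohen--Macaulay modules are $R$, $M$ and $M'$. Their classes generate $G_0(R)$, because $R$ is Cohen--Macaulay.

By \cite{DHM}, there is a module $N_0$ of length $15$ and finite projective dimension whose minimal resolution $F$ satisfies $\chi_F(\eta)=-1$. So $\eta$ is a nonzero class of rank zero. This gives the basis of $V$ and the description of $\CM(R)$. It also shows that $s\le15r$ on $\Nef(R)$. The automorphism of $R$ interchanging $y$ and $z$ interchanges $M$ and $M'$, so $\Nef(R)$ is stable under $s\mapsto-s$. This proves the second inclusion.

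For the first inclusion, by the same symmetry it suffices to show that $[R]-2\eta=2[M]-[R]$ is nef. By \eqref{acyclic}, this follows once we know that
\begin{equation}\label{half}
2\,\ell(M\otimes_RN)\ge\ell(N)
\end{equation}
for every module $N$ of finite length. The module $M\otimes_RN$ maps onto $PN$. It also maps onto $M\otimes_R\overline N$, where $\overline N=N/PN$. The first column of $\varphi$ acts as zero on $\overline N$, so $M\otimes_R\overline N$ is the cokernel of a map $\overline N\to\overline N^{\oplus2}$ and has length at least $\ell(\overline N)$. Adding the inequalities
\[
\ell(M\otimes_RN)\ge\ell(PN)\qquad\text{and}\qquad\ell(M\otimes_RN)\ge\ell(N/PN)
\]
gives \eqref{half}.
\end{proof}

Thus Theorem~\ref{main}(1) holds for this ring with $\delta=1/2$. If $N$ has finite length and finite projective dimension, its intersection multiplicity with the plane $R/P$ has absolute value at most $\ell(N)/2$. The Cohen--Macaulay cone alone gives only the bound $\ell(N)$.

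\begin{example}
No single constant $\delta$ works for all rings. Keep the notation of Proposition~\ref{quadric}, and let $R_n$ be the completed tensor product over $\mathbb C$ of $n$ copies of $R$. It is a complete intersection domain. The completed tensor product $X_n$ of $n$ copies of $M'$ is a maximal Cohen--Macaulay $R_n$-module of rank one. The tensor product $L_n$ of $n$ copies of $N_0$ has finite projective dimension and length $15^n$. Since $\ell(M'\otimes_RN_0)=15-1=14$, we have $\ell(X_n\otimes_{R_n}L_n)=14^n$. So any admissible constant for $R_n$ is at most $(14/15)^n$.
\end{example}

\begin{example}
Parts (2) and (3) of Theorem~\ref{main} do not extend to reduced rings. Let $R=k[[x,y]]/(xy)$. The group $G_0(R)$ is generated by the maximal Cohen--Macaulay modules $R/(x)$ and $R/(y)$. For $i,j\ge1$, the Koszul complex $F$ on $x^i+y^j$ is short, with $\chi_F(R/(x))=j$ and $\chi_F(R/(y))=i$. Hence $\dim V=2$, and a class $a[R/(x)]+b[R/(y)]$ can be nef only if $a,b\ge0$. Therefore $\CM(R)=\Nef(R)$.
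\end{example}

\end{document}
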